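# A complete description of Hartogs $L_h^2$-domains of holomorphy in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hartogs domains in $\mathbb C^2$ that are $L_h^2$-domains of holomorphy, with no assumption on the base or the fibres. The resulting criterion fails in every higher dimension.

For bounded domains, the continuation of square integrable holomorphic functions is governed by a local condition. Say that a domain $G\subset\mathbb C^n$ satisfies (P) if $U\setminus G$ is non-pluripolar for every open set $U\not\subset G$.

**Theorem 1** (see [Pfl-Zwo 1]). *A bounded pseudoconvex domain is an $L_h^2$-domain of holomorphy iff it satisfies* (P).

This is false for unbounded domains, whose Bergman space may be trivial. Pflug and Zwonek studied the domains
$$G_{D,\rho}=\{(z,w)\in D\times\mathbb C:|w|<e^{-\rho(z)}\},$$
where $\rho$ is subharmonic on a domain $D\subset\mathbb C$. Let $\mathcal S$ be the set of points of $\partial D$ near which $\mathbb C\setminus D$ is polar.

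**Theorem 2** (see [Pfl-Zwo 2]). *Let $\rho$ be bounded from below. For $D\ne\mathbb C$, the domain $G_{D,\rho}$ is an $L_h^2$-domain of holomorphy iff $\limsup_{z\to z_0}\rho(z)=\infty$ at every $z_0\in\mathcal S$. For $D=\mathbb C$, it is one iff $\rho$ is not constant.*

They asked whether the lower bound can be removed, and asked for a description covering all Hartogs domains. They also asked whether every pseudoconvex domain with (P) and a non-trivial Bergman space is an $L_h^2$-domain of holomorphy. The last question was repeated for balanced domains in [Pfl-Zwo 3], where the balanced $L_h^2$-domains of holomorphy are described in terms of an extremal function. Jucha [Juc] decided when $L_h^2(G_{\mathbb C,\rho})$ is trivial, and Yuan [Yua] recently found a pseudoconvex domain in $\mathbb C^2$ with a one-dimensional Bergman space.

We answer these questions for Hartogs domains in $\mathbb C^2$. We also show that the last one has a negative answer for Hartogs domains in $\mathbb C^n$, $n\ge3$ (Proposition 13).

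Write $L_h^2(G)=L^2(G)\cap\mathcal O(G)$ and $\mathbb C_*=\mathbb C\setminus\{0\}$. We say that $L_h^2(G)$ *continues to* a domain $Q$ if there is a non-empty open set $P\subset Q\cap G$ such that each $f\in L_h^2(G)$ agrees on $P$ with some $\tilde f\in\mathcal O(Q)$. The domain $G$ is an *$L_h^2$-domain of holomorphy* if this happens only for $Q\subset G$. Such a domain is pseudoconvex. Subharmonic functions are assumed not to be identically $-\infty$.

Call $(E,F,m)$ an *admissible triple* if $E\subset\mathbb C$ is closed and polar, $m$ is a Möbius map, and $F$ and $m$ are holomorphic and zero-free on $\mathbb C\setminus E$. Our first result removes the lower bound from Theorem 2.

**Theorem 3.** *Let $\rho$ be any subharmonic function on a domain $D\subset\mathbb C$. Then $G_{D,\rho}$ is an $L_h^2$-domain of holomorphy iff both of the following hold:*

(i) *$\limsup_{z\to z_0}\rho(z)=\infty$ at every $z_0\in\mathcal S$;*

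(ii) *there are no admissible triple with $\mathbb C\setminus E\subset D$ and no $\alpha\in\mathbb R$ such that $\rho=\log|F|+\alpha\log|m|$ on $\mathbb C\setminus E$.*

If $\rho$ is bounded from below, (ii) fails only when $\rho$ is constant and $\mathbb C\setminus D$ is polar, so Theorem 2 is recovered.

By a *Hartogs domain* we mean any domain in $\mathbb C^2$ invariant under the rotations $(z,w)\mapsto(z,e^{it}w)$. Its vertical slices may have infinitely many components. Call it *exceptional* if it differs by a pluripolar set from a product $D\times\mathbb C$, or from a set
$$\{(z,w)\in(\mathbb C\setminus E)\times\mathbb C_*:\ a<\log|F(z)w|+\operatorname{Re}(\lambda s)<b\ \text{ for some $s$ with } e^s=m(z)\},\tag{1}$$
where $(E,F,m)$ is admissible, $\lambda\in\mathbb C$ and $-\infty\le a<b\le\infty$. The main result is the following.

**Theorem 4.** *Let $G\subset\mathbb C^2$ be a pseudoconvex Hartogs domain.*

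(a) *$L_h^2(G)=\{0\}$ iff $G$ is exceptional.*

(b) *If $G$ is not exceptional, then $L_h^2(G)$ continues to a domain $Q$ iff $Q\setminus G$ is pluripolar.*

*Consequently, a Hartogs domain $G\subsetneq\mathbb C^2$ is an $L_h^2$-domain of holomorphy iff it is pseudoconvex, is not exceptional, and satisfies* (P).

We first fix notation and recall the tools. Square integrable holomorphic functions extend across closed pluripolar sets [Sic]. For potential theory we refer to [Ran].

A *Riemann domain* is a connected Riemann surface $X$ with a locally biholomorphic map $p:X\to\mathbb C$. It is *parabolic* if every subharmonic function on $X$ that is bounded from above is constant. A plane domain is parabolic iff its complement is polar. Parabolicity passes to holomorphic images and survives the removal of a closed polar set. For $\varphi$ subharmonic on $X$, let $\mu_\varphi=\Delta\varphi/2\pi$ and
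$$\|g\|_\varphi^2=\int_X|g|^2e^{-2\varphi}dA,\qquad K_{X,\varphi}(x)=\sup\{|g(x)|^2:g\in\mathcal O(X),\ \|g\|_\varphi\le1\},$$
where $dA$ is the area lifted by $p$.

A non-parabolic $X$ has a Green function $g_X<0$. Put $\log c_X(x)=\lim_{y\to x}(g_X(y,x)-\log|p(y)-p(x)|)$. The Ohsawa–Takegoshi theorem for a point of a Riemann surface ([Ohs]; the constant is from [Gua-Zho]) states that
$$\pi K_{X,\varphi}\ge c_X^2e^{2\varphi}\quad\text{for every subharmonic }\varphi.\tag{2}$$

We also use a standard consequence. Given a domain $\Omega\subset\mathbb C$, a point $x\in\Omega$ and $\varepsilon>0$, there is a $C$ such that for every subharmonic $\varphi$ on $\Omega$ some $g\in\mathcal O(\Omega)$ satisfies
$$g(x)=e^{\varphi(x)},\qquad\int_\Omega|g|^2e^{-2\varphi}(1+|z|^2)^{-1-\varepsilon}dA\le C.\tag{3}$$
To see this, take $g_0$ from (2) on a fixed disc about $x$, and a cut-off function $\chi$ equal to $1$ near $x$. Solve $\bar\partial v=g_0\bar\partial\chi$ by Hörmander's theorem [Hör] with the weight $2\varphi+\log|z-x|^2+\varepsilon\log(1+|z|^2)$. Then $v(x)=0$, and $g=\chi g_0-v$ works.

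We turn to the lemmas. The first is classical (cf. [Kis]).

**Lemma 5.** *Let $G$ be a pseudoconvex Hartogs domain. There are a Riemann domain $p:X\to\mathbb C$ and functions $\rho,\psi$ on $X$, each subharmonic or $\equiv-\infty$, such that $\rho+\psi<0$ and $(x,w)\mapsto(p(x),w)$ maps*
$$\{(x,w)\in X\times\mathbb C_*:\psi(x)<\log|w|<-\rho(x)\}$$
*biholomorphically onto $G_*=G\setminus\{w=0\}$.*

*Proof.* Let $T_z=\{t\in\mathbb R:(z,e^t)\in G\}$. Let $X$ consist of the pairs $x=(z,I)$, where $I$ is a component of $T_z$. Put $p(x)=z$ and $I=(\psi(x),-\rho(x))$. Each $t$ defines a section of $p$ over the open set $\{z:t\in T_z\}$.

The sections given by $t<t'$ agree on the open set $\{z:[t,t']\subset T_z\}$. This set is also closed in their common domain. Indeed, minus the logarithm of the boundary distance of $\{(z,\tau):(z,e^\tau)\in G\}$ is plurisubharmonic and independent of $\operatorname{Im}\tau$, hence convex in $\operatorname{Re}\tau$. So the sections make $X$ a Hausdorff Riemann surface, which is connected because $G_*$ is. The assertion about $\rho$ and $\psi$ is Hartogs' theorem on the radii of a pseudoconvex Hartogs–Laurent domain, applied over small discs in $X$. ∎

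We use this identification throughout. Since $L_h^2(G)=L_h^2(G_*)$, integration in $w$ gives, for $g\in\mathcal O(X)$ and $k\ge1$,
$$\|g\,w^{k-1}\|_{L^2(G)}^2\le\pi\|g\|_{k\rho}^2,\qquad\|g\,w^{-k-1}\|_{L^2(G)}^2\le\pi\|g\|_{k\psi}^2.\tag{4}$$

The next lemma will control continuation in the direction of the base.

**Lemma 6.** *Let $U$ be a disc and $V$ a component of $p^{-1}(U)$ on which $p$ is injective. If $K_{X,\varphi}$ is bounded on $V$ for some subharmonic $\varphi$ on $X$, then $U\setminus p(V)$ is polar.*

*Proof.* Identify $V$ with $p(V)$ and suppose that $U\setminus V$ is not polar. Choose concentric discs $U'\Subset U''\Subset U$ such that $U'$ meets $V$ and $U'\setminus V$ is not polar. Let $v>0$ be a bounded Green potential in $U$ of a measure with compact support in $U'\setminus V$.

The boundary of $V$ in $X$ lies over $\partial U$, where $v$ tends to $0$. Hence $v|_V$, extended by zero, is bounded and subharmonic on $X$. It is non-constant unless $X=V$. In either case $X$ is not parabolic.

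By the maximum principle there is a $C$ such that $g_U(\cdot,x)\ge-Cv$ on $U\setminus U''$ for all $x\in U'$. For $x\in V\cap U'$, the function $g_V(\cdot,x)+Cv$ is therefore non-negative on $V\setminus U''$, and it tends to $0$ at $\partial U$. Extended by zero, it is subharmonic on $X$ and at most $C\sup v$. It follows that $c_X\ge e^{-C\sup v}c_V$ on $V\cap U'$. Now (2) gives
$$\varphi(x)\le C'-\log c_V(x)=C'+\int_{\partial V}\log|\zeta-x|\,d\omega_x(\zeta),\qquad x\in V\cap U',$$
where $\omega_x$ is the harmonic measure of $V$. The right side is bounded from above and tends to $-\infty$ at every regular boundary point of $V$.

By Kellogg's theorem, some subharmonic function $u$ on $\mathbb C$ equals $-\infty$ at all irregular boundary points. Then $\varphi+u$, extended from $V\cap U'$ by $-\infty$, is subharmonic on $U'$. So $U'\setminus V$ is polar, a contradiction. ∎

For continuation in the direction of the fibres we need the following property of a subharmonic function $h$ on $X$:
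$$\limsup_{k\to\infty}\frac1{2k}\log K_{X,kh}(x)\ge h(x)\quad\text{for all }x\in X.\tag{R}$$
By (2), it always holds when $X$ is not parabolic. The next three lemmas treat the parabolic case.

Let $\varphi$ be subharmonic on $D\subset\mathbb C$ and let $B=B(a,r)$ be an open disc with $\partial B\subset D$. Define the *flux* $\nu_\varphi(B)$ as the left derivative, with respect to $\log r$, of the mean of $\varphi$ over $\partial B(a,r)$. It equals $\mu_\varphi(B)$ when $\overline B\subset D$, and it is an integer when $\varphi=\log|F|$ with $F\in\mathcal O(D)$. It is left continuous in $r$, and its increments are the $\mu_\varphi$-masses of annuli. We write $\{t\}$ for the fractional part of $t$.

**Lemma 7.** *Let $\mathbb C\setminus D$ be polar. Let $B_1,\dots,B_N$ be discs with disjoint closures such that $\Gamma=\bigcup\partial B_j\subset D$, and put $\Gamma_t=\{\operatorname{dist}(\cdot,\Gamma)<t\}$. Fix $t_0\in(0,1)$ with $\Gamma_{t_0}\subset D$, a number $\varepsilon>0$ and a point $x\in D$. Then there is a $c>0$ such that*
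$$K_{D,\varphi}(x)\ge cM^{-2N}e^{2\varphi(x)}$$
*whenever $M\ge1$ and $\varphi$ is a subharmonic function on $D$ satisfying*

- *$\mu_\varphi(\Gamma_t)\le Mt$ for $0<t\le t_0$;*
- *the numbers $\beta_j=\{\nu_\varphi(B_j)\}$ obey $\max\beta_j\le1-\varepsilon$ and $\sum\beta_j\ge1+\varepsilon$.*

*Proof.* We may assume $\varphi(x)>-\infty$. Constants $C$ will not depend on $\varphi$ or $M$. Put $A_j=B_j$ for $j\ge1$, $A_0=\mathbb C\setminus\bigcup B_j$, and $D_j=D\cup(\mathbb C\setminus A_j)$.

We first split $\varphi=\varphi_0+\dots+\varphi_N$ so that $\varphi_j$ is subharmonic on $D_j$, its Riesz measure is the part of $\mu_\varphi$ in $A_j$, and
$$\varphi_j=\nu_\varphi(B_j)\log|z|+O(1)\ \text{ at infinity},\qquad j\ge1.$$
For $j\ge1$, take a thin annulus $R\Subset D$ around $\partial B_j$ and write $\varphi=v_-+v_++H_-+H_+$ on $R$. Here $v_-$ and $v_+$ are the logarithmic potentials of the parts of $\mu_\varphi$ in $R\cap B_j$ and $R\setminus B_j$. The sum $H_-+H_+$ is the Laurent splitting of the harmonic remainder: $H_+$ extends harmonically to $B_j$, and $H_-$, which includes the logarithmic term, extends to the exterior. Let $\varphi_j=v_-+H_-$ on $R\cup(\mathbb C\setminus B_j)$ and $\varphi_j=\varphi-v_+-H_+$ on $B_j\cap D$. Then $\varphi-\varphi_j$ extends harmonically to $B_j$, so $\varphi_0=\varphi-\sum_{j\ge1}\varphi_j$ also has the required properties.

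Let $g_j\in\mathcal O(D_j)$ be given by (3) for $\varphi_j$. If $z\notin A_j$ and $t\le t_0$, then $B(z,t)\cap A_j\subset\Gamma_t$. Hence $B(z,t)\subset D_j$ and $\mu_{\varphi_j}(B(z,t))\le Mt$. By Jensen's formula, the mean of $\varphi_j$ over $B(z,t_0/M)$ is at most $\varphi_j(z)+1$. The submean inequality for $\log|g_j|$ on this disc, concavity of the logarithm, and (3) give
$$|g_j(z)|e^{-\varphi_j(z)}\le CM(1+|z|)^{1+\varepsilon},\qquad z\notin A_j.\tag{5}$$

Let $j\ge1$ and $B_j=B(a_j,r_j)$. By (3), the Laurent series of $g_j$ at infinity contains only powers $z^l$ with $l<\nu_\varphi(B_j)+\varepsilon$. Since $\beta_j\le1-\varepsilon$, these satisfy $l\le\nu_\varphi(B_j)-\beta_j$. So the function $\log|g_j|-\varphi_j+\beta_j\log|z-a_j|$, which is subharmonic outside $\overline{B_j}$, is bounded from above at infinity. The maximum principle and (5) yield
$$|g_j(z)|e^{-\varphi_j(z)}\le CM(1+|z|)^{-\beta_j},\qquad z\notin B_j.\tag{6}$$

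Put $g=g_0g_1\cdots g_N$, so that $g(x)=e^{\varphi(x)}$. On $B_j$, use (3) for $g_j$ and (5) for the other factors. On $A_0$, use (3) for $g_0$ and (6) for the other factors, together with $\sum\beta_j\ge1+\varepsilon$. We obtain $\|g\|_\varphi^2\le CM^{2N}$. ∎

**Remark.** The role of fractional parts was observed by Jucha [Juc]. He combined the fractional parts of the atoms of $\mu_\varphi$ with the Hörmander–Skoda theorem to produce non-zero functions. In Lemma 7, fluxes replace atoms, and the product construction gives a lower bound whose loss is only polynomial in $M$.

Call a function $h$ on $X$ *separated* if there is an $\ell>0$ such that $|h(x)-h(x')|\ge\ell$ for all distinct $x,x'$ with $p(x)=p(x')$.

**Lemma 8.** *Let $X$ be parabolic and let $h$ be harmonic and separated. Then there is a $\gamma>0$ such that $h(x)-h(x')\in2\pi\gamma\mathbb Z$ whenever $p(x)=p(x')$.*

*Proof.* We may assume that $p$ is not injective. With $\sup\emptyset=0$, put
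$$S(x)=\sup\{e^{h(x)-h(x')}:p(x')=p(x),\ h(x')>h(x)\}\in[0,e^{-\ell}].$$
This function is lower semicontinuous, and it is positive on a non-empty open set.

Let $\sigma$ be a section of $p$ over a disc $U$, and let $B\Subset U$ be a disc. Let $H$ be the Poisson integral in $B$ of $S\circ\sigma$. The function $u=h-h\circ\sigma\circ p$ on $p^{-1}(U)$ takes no values in $(0,\ell)$, so $W=\{u>0\}$ is open and closed in $p^{-1}(U)$.

On $W\cap p^{-1}(B)$ the function $e^{-u}-H\circ p$ is subharmonic and bounded. Every boundary point $y$ of this set lies in $W$ and over $\partial B$. The upper limit of the function at $y$ is thus at most $e^{-u(y)}-S(\sigma(p(y)))\le0$. Its positive part, extended by zero, is therefore a bounded subharmonic function on $X$ which vanishes on $\sigma(U)$. By parabolicity it vanishes identically. Hence $S\circ\sigma\le H$ on $B$.

So $S$ satisfies the submean inequality, and it agrees almost everywhere with a bounded subharmonic function. That function is a constant $e^{-2\pi\gamma}$ with $0<\gamma<\infty$. For almost every $z$, each element of the discrete set $h(p^{-1}(z))$ then has a successor at distance exactly $2\pi\gamma$. This proves the assertion for almost every fibre. By continuity along local sections it holds for all fibres. ∎

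**Lemma 9.** *Let $X$ be parabolic and let $h$ be subharmonic on $X$. Assume that $p$ is injective, or that $h$ is harmonic and separated. Then either $h$ satisfies* (R), *or there are an admissible triple and $\lambda\in\mathbb C$ such that*
$$h(p^{-1}(z))=\{\log|F(z)|+\operatorname{Re}(\lambda s):e^s=m(z)\}\tag{7}$$
*for all $z$ outside a polar set. If $p$ is injective, the second alternative holds with $\lambda$ real and with* (7) *valid on all of $\mathbb C\setminus E$.*

*Proof.* The domain $D=p(X)$ has polar complement. We first write
$$h=u\circ p+\gamma\operatorname{Im}L,\qquad e^L=\Phi\circ p,\tag{8}$$
with $u$ subharmonic on $D$, $\Phi\in\mathcal O(D)$ zero-free, and $L\in\mathcal O(X)$.

If $p$ is injective, take $u=h$, $\Phi=1$ and $L=0$. Otherwise, by Lemma 8, $e^{ih/\gamma}$ descends to a continuous function on $D$. Every continuous zero-free function on a plane domain has the form $\Phi e^v$, with $\Phi$ holomorphic and $v$ continuous. Put $u=\gamma\operatorname{Im}v$ and $L=\log|\Phi\circ p|+i(h-u\circ p)/\gamma$. Then (8) holds, $L$ is holomorphic, and $u$ is harmonic.

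For a disc $B$ with $\partial B\subset D$, put
$$\alpha(B)=\nu_u(B),\qquad n(B)=\nu_{\log|\Phi|}(B)\in\mathbb Z,\qquad\nu(B)=\alpha(B)+i\,n(B).$$
Consider the following condition, modelled on the one in [Juc].

$(*)$ There are discs $B_1,\dots,B_N$, $N\in\{2,3\}$, with disjoint closures and with boundaries in $D$, such that all $\nu(B_j)\notin\mathbb Z$ and, if $N=2$, also $\nu(B_1)+\nu(B_2)\notin\mathbb Z$.

*Case I: $(*)$ holds.* By left continuity, $(*)$ persists when the radii are decreased slightly. We may therefore assume that each radius is a point of differentiability of the corresponding monotone flux function of $u$. Then $\mu_u(\Gamma_t)\le M_0t$ for some $M_0\ge1$ and all small $t$.

Choose $\theta_0\in\mathbb R$ such that the numbers $b_j=\alpha(B_j)-\theta_0n(B_j)$ are not integers and, if $N=2$, neither is $b_1+b_2$. Only countably many $\theta_0$ are excluded. Since $\sum\{b_j\}+\sum\{-b_j\}=N$, there is a sign $\delta=\pm1$ with $\sum\{\delta b_j\}>1$.

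By Dirichlet's approximation theorem, there is a sequence of integers $k\to+\infty$ along which $k\alpha(B_j)\to\delta\alpha(B_j)$ modulo $1$ for all $j$. Let $J$ be a short interval about $\delta\theta_0$. For large $k$ in the sequence and all $\theta\in J$, Lemma 7 applies to
$$\varphi_{k,\theta}=ku-\theta\log|\Phi|$$
with a fixed $\varepsilon$ and $M=kM_0$. Thus
$$K_{D,\varphi_{k,\theta}}(z)\ge c(z)k^{-6}e^{2\varphi_{k,\theta}(z)},\qquad z\in D,\tag{9}$$
with $c(z)>0$ independent of $k$ and $\theta$. If $p$ is injective, this gives (R).

Otherwise we pass from $D$ to $X$ by a Floquet–Bloch decomposition. Fix $x\in X$ and let $z=p(x)$. Say that $\xi\in C_0^\infty(X)$ *represents* $x$ if $\int_Xg\xi\,dA=g(x)$ for all $g\in\mathcal O(X)$. We claim that
$$K_{X,kh}(x)\ge\inf\Big\{\int_X|\xi|^2e^{2kh}dA:\ \xi\text{ represents }x\Big\}.\tag{10}$$
Indeed, let $\xi_0$ be a radial bump of integral $1$ centred at $x$. Every $\xi_0+\chi_{\bar z}$ with $\chi\in C_0^\infty(X)$ represents $x$. Let $d$ be the infimum of the norms of these functions in $L^2(e^{2kh})$. By the Hahn–Banach theorem there is a $g$ with $\|g\|_{kh}\le1$ which annihilates all $\chi_{\bar z}$ and satisfies $\int g\xi_0\,dA=d$. By Weyl's lemma $g$ is holomorphic, and then $g(x)=d$. This proves (10).

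Let $\xi$ represent $x$. Put $e_\theta=\exp((\theta-ik\gamma)L)$, so that $|e_\theta|=\exp(kh-\varphi_{k,\theta}\circ p)$, and let
$$\xi_\theta(\zeta)=\sum_{p(y)=\zeta}\xi(y)e_\theta(y).$$
For $f\in\mathcal O(D)$ we have $f(z)e_\theta(x)=\int_Df\xi_\theta\,dA$. The Cauchy–Schwarz inequality and (9) give
$$\int_D|\xi_\theta|^2e^{2\varphi_{k,\theta}}dA\ge c(z)k^{-6}e^{2kh(x)},\qquad\theta\in J.$$
On each fibre, the values of $\operatorname{Im}L$ are distinct and congruent modulo $2\pi$. So Parseval's identity shows that the integral of the left side over any $\theta$-interval of length $1$ equals $\int_X|\xi|^2e^{2kh}dA$. By (10), $K_{X,kh}(x)\ge|J|c(z)k^{-6}e^{2kh(x)}$, and (R) follows.

*Case II: $(*)$ fails.* Let $\Sigma$ be the set of $a\in\mathbb C$ such that every neighbourhood of $a$ contains a disc $B$ with $\partial B\subset D$ and $\nu(B)\notin\mathbb Z$. Then $\Sigma$ consists of at most two points $a_j$. Put $D'=D\setminus\Sigma$. Polar sets have zero length, so we can choose discs $B_j$ centred at $a_j$, with disjoint closures and with $\partial B_j\subset D'$.

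We claim that $H_1(D',\mathbb Z)$ is generated by the $\partial B_j$ together with circles $\partial B\subset D'$ for which $\overline B\cap\Sigma=\emptyset$ and $\nu(B)\in\mathbb Z$. Given a cycle in $D'$, subtract multiples of the $\partial B_j$ so that its index vanishes on $\Sigma$. The points of $\mathbb C\setminus D'$ with non-zero index then form a compact set $K$, which is relatively open in $\mathbb C\setminus D'$ and disjoint from $\Sigma$.

Cover $K$ by finitely many open discs meeting $K$, with a small sum of radii. Whenever two of them have intersecting closures, replace them by one disc containing both, without increasing the sum. If the sum is small enough, the resulting disjoint closed discs miss the cycle and the rest of $\mathbb C\setminus D'$, and they have integer $\nu$. Subtracting suitable multiples of their boundaries leaves a cycle of index zero on $\mathbb C\setminus D'$. This proves the claim.

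All small discs centred at a point of $D'$ have integer $\mu_u$-mass. Hence $\mu_u|_{D'}$ is the zero divisor of some $F_0\in\mathcal O(D')$. By the claim, the harmonic function $u-\log|F_0|-\sum\alpha(B_j)\log|z-a_j|$ has integer flux along every cycle in $D'$. It is therefore the logarithm of the modulus of a holomorphic function. Likewise, $\Phi\prod(z-a_j)^{-n(B_j)}$ has a holomorphic logarithm $\Psi$ on $D'$.

Since $(*)$ fails, either at most one $\nu(B_j)$ is a non-integer, or there are two and their sum is an integer. Absorb integer powers of $z-a_j$ into the holomorphic factor. We obtain an admissible triple with $\mathbb C\setminus E\subset D'$ such that
$$u=\log|F|+\alpha\log|m|,\qquad\Phi=m^ne^\Psi\qquad\text{on }\mathbb C\setminus E,$$
where $\alpha\in\mathbb R$ and $n\in\mathbb Z$. Here $m$ is $z$, $z-a_j$ or $(z-a_1)/(z-a_2)$. If $p$ is injective, the proof is complete.

Otherwise consider the parabolic domain $X'=X\setminus p^{-1}(E)$. We have $n\ne0$, since otherwise $L-\Psi\circ p$ would be constant and $h$ would be constant on the fibres of $X'$. Let $s=(L-\Psi\circ p)/n$. After multiplying $m$ by an $n$-th root of unity, we have $e^s=m\circ p$. By (8),
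$$h=\log|Fe^{-i\gamma\Psi}|\circ p+\operatorname{Re}\big((\alpha-i\gamma n)s\big)\qquad\text{on }X'.$$
The plane domain $s(X')$ is parabolic, so its complement is polar. This gives (7), with $F$ replaced by $Fe^{-i\gamma\Psi}$ and $\lambda=\alpha-i\gamma n$. ∎

**Corollary 10.** *Let $G,X,\rho,\psi$ be as in Lemma 5, and suppose that $G$ is not exceptional. Then at least one of $\rho,\psi$ is not $\equiv-\infty$, and each one that is not satisfies* (R).

*Proof.* The intervals $(\psi(x),-\rho(x))$ belonging to distinct points of one fibre are disjoint. So $p$ is injective if $\rho\equiv-\infty$ or $\psi\equiv-\infty$. If both hold, then $G_*=D\times\mathbb C_*$ and $G$ is exceptional.

If $X$ is not parabolic, (2) gives (R). Let $X$ be parabolic. If neither function is $\equiv-\infty$, the negative subharmonic function $\rho+\psi$ is a constant $-\ell$. Then $\rho$ and $\psi$ are harmonic and separated. If exactly one of them is $\equiv-\infty$, put $\ell=\infty$.

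In all cases Lemma 9 applies to whichever of $\rho,\psi$ is not $\equiv-\infty$. The domain $G_*$ is given by $-\ell<\log|w|+\rho(x)<0$, respectively by $0<\log|w|-\psi(x)<\ell$. So (7) would make $G$ differ from a set (1) by a pluripolar set. Hence (R) holds. ∎

*Proof of Theorem 4.* (a) If $G$ is not exceptional, Corollary 10 and (4) show that $L_h^2(G)\ne\{0\}$.

For the converse, note that $L_h^2(D\times\mathbb C)=\{0\}$. The map $(z,w)\mapsto(m(z),F(z)w)$ sends the set (1) biholomorphically onto the complement of a pluripolar set in
$$W=\{(\zeta,\omega)\in\mathbb C_*^2:a<\log|\omega|+\operatorname{Re}(\lambda s)<b\text{ for some $s$ with }e^s=\zeta\}.$$
The set $W$ and the measure $|\zeta\omega|^{-2}dV$ are invariant under the maps $\tau_t(\zeta,\omega)=(e^t\zeta,e^{-\lambda t}\omega)$, $t\in\mathbb C$. If $f\in L_h^2(W)$, then $g=\zeta\omega f$ is square integrable for this measure. Fix $q\in W$ and a neighbourhood $U\Subset W$ of $q$. The submean inequality gives
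$$|g(\tau_tq)|^2\le C\int_{\tau_t(U)}|g|^2|\zeta\omega|^{-2}dV.$$
So the entire function $t\mapsto g(\tau_tq)$ is bounded, and it tends to $0$ as $\operatorname{Re}t\to\infty$. Hence $f=0$.

(b) If $Q\setminus G$ is pluripolar, then $L_h^2(G)$ continues to $Q$. Conversely, suppose that it continues to $Q$. By the closed graph theorem, the map $f\mapsto\tilde f$ from $L_h^2(G)$ to $\mathcal O(Q)$ is continuous.

Let $U=U_1\times U_2\Subset Q$ be a bidisc containing a non-empty open subset of $G$ on which $\tilde f=f$ for all $f$. We show that $U\setminus G$ is pluripolar. Choose a point $(p(x_0),w_0)\in G_*$ in that subset, with $(x_0,w_0)$ its lift from Lemma 5. Let $V$ be the component of $p^{-1}(U_1)$ containing $x_0$.

If $f=g\,w^j\in L_h^2(G)$ with $g\in\mathcal O(X)$, the identity principle gives $\tilde f(p(x),w)=g(x)w^j$ on $V\times(U_2\setminus\{0\})$. Also $\sup_U|\tilde f|\le C\|f\|$. By (4), for $x\in V$, $w\in U_2\setminus\{0\}$ and $k\ge1$,
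$$K_{X,k\rho}(x)\le\pi C^2|w|^{-2k+2},\qquad K_{X,k\psi}(x)\le\pi C^2|w|^{2k+2},\tag{11}$$
where an inequality is omitted if its weight is $\equiv-\infty$.

Corollary 10 now yields $\psi(x)\le\log|w|\le-\rho(x)$. Both inequalities are strict because $U_2$ is open. Therefore
$$p(V)\times(U_2\setminus\{0\})\subset G,$$
and $p$ is injective on $V$ by Lemma 5. By (11) with $k=1$ and Lemma 6, the set $U_1\setminus p(V)$ is polar. So $U\setminus G$ is pluripolar. In particular $U\cap G$ is connected, and $\tilde f=f$ on all of $U\cap G$.

Finally, let $Q^\circ$ be the set of points of $Q$ having a neighbourhood $U$ such that $U\setminus G$ is pluripolar and $\tilde f=f$ on $U\cap G$ for all $f$. This set is open and non-empty. By what we have just proved, it is closed in $Q$. Hence $Q^\circ=Q$, and $Q\setminus G$ is pluripolar.

The last assertion of the theorem follows from (a) and (b). ∎

*Proof of Theorem 3.* Here $X=D$ and $\psi\equiv-\infty$. If (ii) fails, $G=G_{D,\rho}$ is exceptional. If (ii) holds, then $\rho$ satisfies (R) by (2) or by Lemma 9. So $L_h^2(G)\ne\{0\}$ and $G$ is not exceptional. It remains to show that (P) is equivalent to (i).

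If $\rho<C$ near a point $z_0\in\mathcal S$, then (P) fails in a small bidisc about $(z_0,0)$.

Conversely, suppose that $(U_1\times U_2)\setminus G$ is non-empty and pluripolar for some bidisc. Then $U_1\setminus D$ is polar. With $R=\sup_{U_2}|w|$, we have $\rho\le-\log R$ almost everywhere on $U_1\cap D$, hence everywhere on it. Thus $(U_1\cap D)\times U_2\subset G$, and so $U_1\setminus D\ne\emptyset$. Any point of $U_1\setminus D$ lies in $\mathcal S$ and violates (i). ∎

Theorem 4(b) also identifies the hull.

**Corollary 11.** *The $L_h^2$-holomorphic hull of a non-exceptional pseudoconvex Hartogs domain $G\subset\mathbb C^2$ is univalent. It equals the union of all open sets $U$ for which $U\setminus G$ is pluripolar.*

The next corollary settles the question of [Pfl-Zwo 3] in dimension two. It covers in particular the domains of Siciak's type singled out there.

**Corollary 12.** *Let $G\subset\mathbb C^2$ be a pseudoconvex domain invariant under $(z,w)\mapsto(e^{ikt}z,e^{ilt}w)$, where $k,l$ are coprime integers, and let $L_h^2(G)\ne\{0\}$. Then $G$ is an $L_h^2$-domain of holomorphy iff it satisfies* (P). *In particular, every pseudoconvex balanced domain in $\mathbb C^2$ with a non-trivial Bergman space is an $L_h^2$-domain of holomorphy.*

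*Proof.* Choose integers $a,b$ with $ak+bl=1$. The automorphism $(z,w)\mapsto(z^lw^{-k},z^aw^b)$ of $\mathbb C_*^2$ maps $G\cap\mathbb C_*^2$ onto a pseudoconvex Hartogs domain. Multiplication by its Jacobian identifies the two Bergman spaces. If $L_h^2(G)$ continues to $Q$, Theorem 4 applied to the image of $Q\cap\mathbb C_*^2$ shows that $Q\setminus G$ is pluripolar. This gives the first assertion.

Let $G=\{h<1\}$ be balanced, with $h$ homogeneous and plurisubharmonic, and let $U\setminus G$ be pluripolar. Then $h\le1$ almost everywhere on $U$, hence everywhere. By homogeneity $h<1$ on $U$. So (P) holds. ∎

**Remark.** The symmetry assumption cannot be dropped. The domain $\Omega\subset\mathbb C^2$ of [Yua] has $L_h^2(\Omega)=\mathbb Cf_0$. By its construction, it is cut out of a pseudoconvex Runge domain $\Omega'$ by two smooth hypersurfaces, across which $f_0$ continues. It nevertheless satisfies (P). Indeed, if $U\setminus\Omega$ is pluripolar, every point of $U$ is the centre of a linear disc with boundary in $\Omega$. Hence $U\subset\Omega'$, and then $U\subset\Omega$.

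We do not know whether there is such an example in $\mathbb C^2$ with an infinite dimensional Bergman space. Nor do we know whether the statement on balanced domains holds in higher dimensions.

Our last result shows that Theorem 4 is sharp with respect to the dimension. It rests on a theorem of Brunella [Bru], which builds on work of Arnol'd and Ueda. Let $Y$ be the blow-up of $\mathbb P^2$ at nine distinct points of a smooth cubic, and let $C$ be the strict transform of the cubic. The theorem states that, for almost every choice of the points, the normal bundle $N$ of $C$ is not torsion and $-K_Y$ has a smooth Hermitian metric of semipositive curvature. (For arbitrary points see [CFSTZ].)

**Proposition 13.** *For every $n\ge3$ there is a smooth plurisubharmonic function $\rho$ on $\mathbb C^{n-1}$ such that $G=\{|w|<e^{-\rho}\}\subset\mathbb C^n$ has finite volume and an infinite dimensional Bergman space, and satisfies* (P), *but is not an $L_h^2$-domain of holomorphy.*

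*Proof.* Take $Y$ and a metric as above, and let $\sigma$ be a section of $-K_Y$ with divisor $C$. Since $H^0(C,N^j)=0$ for $j\ge1$, induction gives $H^0(Y,-jK_Y)=\mathbb C\sigma^j$ for all $j\ge0$.

The blow-up of $\mathbb C^2$ at a point contains $\mathbb C^2$ as a Zariski open subset. By induction, so does $Y$. On this chart let $\eta=\partial_{z_1}\wedge\partial_{z_2}$, and write $|\eta|=e^{-\rho_0}$ and $\sigma=s\eta$. The function $\rho_0$ is smooth and plurisubharmonic, and $e^{-2\rho_0}dV$ is the restriction of a smooth volume form on $Y$.

Suppose that $g\in\mathcal O(\mathbb C^2)$ and $\int|g|^2e^{-2(j+1)\rho_0}dV<\infty$. Then $g\eta^j$ is a square integrable section of $-jK_Y$, so it extends to $Y$. Therefore $g\in\mathbb Cs^j$. Conversely, $s^j$ satisfies this integrability condition.

Put $\rho(z,z')=\rho_0(z)+|z'|^2$ on $\mathbb C^2\times\mathbb C^{n-3}$. The pseudoconvex domain $G$ is smoothly bounded, so it satisfies (P). All the functions $(s(z)w)^j$, $j\ge0$, belong to $L_h^2(G)$; the case $j=0$ says that the volume is finite. By Fubini's theorem, the Hartogs series of any $f\in L_h^2(G)$ has the form
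$$f=\sum_{j\ge0}c_j(z')\,(s(z)w)^j$$
with entire functions $c_j$. Let $r=\sup_{\mathbb C^2}|s|e^{-\rho_0}=\max_Y|\sigma|$. By the Cauchy estimates, the series converges locally uniformly on the domain
$$G'=\{|s(z)w|<re^{-|z'|^2}\}\supset G.$$
The function $|\sigma|$ vanishes on $C$, so it is not constant on the dense chart $\mathbb C^2$. Hence $G'\ne G$, and $L_h^2(G)$ continues to the strictly larger domain $G'$. ∎
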